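\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Microlocal structure of scattering matrices\\ on ends without an asymptotic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators on a manifold with a convex end of quadratic curvature decay. The end need not converge to a cone or to any other model. Under a growth condition on the cross sections, we show that the scattering matrix is a Fourier integral operator associated to the classical scattering map, and we compute its phase and principal symbol. In particular, a theorem of Ito and Nakamura on short-range perturbations of cones extends to perturbations which vanish at infinity at no prescribed rate, and to angular metrics with no limit. For these operators we determine the wave front relation exactly. We also show that the result fails for arbitrarily small perturbations of order zero.
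\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold of dimension $n=d+1\geq2$, consisting of a compact part and an end $M_\infty=[r_0,\infty)\times Y$, where $Y$ is a closed manifold. We study
\[
H=-\Delta_g+W,\qquad g=dr^2+g_r\ \text{ on }M_\infty,
\]
at energy $1$, with $W$ smooth and real. Other energies and long-range potentials will be reduced to this case. Operators act on half-densities. Thus $L^2(Y)$ involves no choice of measure, and a half-density on $M_\infty$ is written $u(r)|dr|^{1/2}$, where $u(r)$ is a half-density on $Y$.

\begin{ass}
There is $a>0$ such that $r\pa_rg_r\geq2ag_r$. Moreover, for all $k\geq0$,
\[
|\nabla^k\Rm|+|\nabla^kW|\leq C_kr^{-2-k},\qquad |\nabla^kr|\leq C_kr^{1-k}\quad\text{on }M_\infty .
\]
\end{ass}

By the Gauss equation, the curvature of $R^{-2}g_R$ and its derivatives are bounded uniformly in $R$. Hence there is $\delta_0>0$ such that each exponential map $\Phi:\{|y|<\delta_0\}\to Y$ of $R^{-2}g_R$ is a local diffeomorphism, with the pulled back metric and its inverse uniformly bounded in $C^\infty$. We call $\Phi$ a \emph{chart of scale $R$}, although it need not be injective. The adjoint $\Phi_*$ of the pull-back $\Phi^*$ sums over preimages. A point $(y,\eta)$ represents the covector at $\Phi(y)$ whose pull-back is $R\eta$. In the coordinates $(t,y)\mapsto(Rt,\Phi(y))$ we write
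\[
R^2H=-\pa_t^2-\sum_{j,k}\pa_{y_j}\gamma^{jk}(t,y)\pa_{y_k}+\widetilde W(t,y).
\]

\begin{ass}
There is $\nu>0$ such that, uniformly over all charts of all scales,
\[
|\pa_t^l\pa_y^\alpha\gamma^{jk}|+|\pa_t^l\pa_y^\alpha\widetilde W|\leq C_{l\alpha}t^{-1-\nu},\qquad t\geq1 .
\]
\end{ass}

Under Assumption A, this follows from a growth condition with no derivatives (Lemma~\ref{lem:growth}): for some $\nu>0$ and every $\e>0$,
\begin{equation}\label{eq:growth}
c(s/r)^{1+2\nu}g_r\leq g_s\leq C_\e(s/r)^{2+\e}g_r,\qquad s\geq r .
\end{equation}
We call the end \emph{almost conic} if \eqref{eq:growth} holds for every $\nu<1/2$. Faster growth is also allowed. For $W=0$, one checks both assumptions directly for the tori $g_r=\sum r^{2\beta_i}d\theta_i^2$ with arbitrary $\beta_i>1/2$. The same is true of $g_r=r^{2\beta}\hat g_r$, $\beta\geq1$, if $r\pa_rg_r\geq2ag_r$ and $\hat g_r^{\pm1}$ are symbols of order zero in $r$ with values in smooth tensors on $Y$.

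We next describe the classical scattering. Along a unit speed geodesic $(r(s),\theta(s))$, put $\omega=g_r\dot\theta$. We shall see that each large $z\in T^*Y$ is the limit of $(\theta,\omega)$ as $s\to-\infty$ for exactly one geodesic. The limit $\kappa(z)$ as $s\to+\infty$ and the sojourn time
\[
\tau(z)=\lim_{s\to\infty}\bigl(2s-r(s)-r(-s)\bigr)
\]
exist, and $\kappa$ is a canonical diffeomorphism between neighborhoods of infinity in $T^*Y$.

An operator on $Y$ is called a \emph{Fourier integral operator (FIO) of order zero associated to $\kappa$} if, modulo an operator with smooth kernel, it equals
\begin{equation}\label{eq:FIO}
\sum_j(\Phi_j^+)_*F_j(\Phi_j^-)^*,\qquad
F_j(y,y')=(2\pi h_j)^{-\frac{d+m}2}\int_{\R^m}e^{i\phi_j(y,y',\xi)/h_j}c_j(y,y',\xi)\,d\xi .
\end{equation}
Here $\Phi_j^\pm$ are charts of a dyadic scale $R_j=1/h_j$, and there are $O(R^C)$ indices with $R_j\leq R$. The number $m$ is fixed, the $c_j$ are bounded in $C_0^\infty$, and the $\phi_j$ are real and bounded in $C^\infty$. On the critical set $\Sigma_j=\{\pa_\xi\phi_j=0\}\cap\supp c_j$ we require that
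\[
D(\phi_j):=\bigl|\det\pa_{(y,\xi)}\pa_{(y',\xi)}\phi_j\bigr|,\qquad|\pa_y\phi_j|,\qquad|\pa_{y'}\phi_j|
\]
have a uniform positive lower bound, and that $(y',-\pa_{y'}\phi_j)\mapsto(y,\pa_y\phi_j)$ represents $\kappa$. If $r^{-2}g_r$ and its inverse are bounded in $C^\infty(Y)$, then the charts are ordinary local coordinates, and \eqref{eq:FIO} is the dyadic form of an FIO with a non-homogeneous phase.

We say $w(r)\to0$ \emph{in the mean} if $\rho^{-1}\int_\rho^{2\rho}\norm{w(r)}^2dr\to0$ as $\rho\to\infty$. We write $\B,\B^*$ for the Agmon--H\"ormander spaces, so that $u\in L^2_{loc}$ belongs to $\B^*$ when these averages are bounded.

\begin{thm}\label{thm:FIO}
Suppose Assumptions A and B.

{\rm(i)} For each $f\in C^\infty(Y)$ there is a unique $u_f\in\B^*$ such that $(H-1)u_f=0$ and $(D_r-1)(u_f-e^{-ir}f)\to0$ in the mean. It satisfies
\[
u_f(r)-e^{-ir}f-e^{ir}Sf\to0\quad\text{in the mean},
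\]
where $S$ is unitary on $L^2(Y)$ and continuous on $C^\infty(Y)$ and $\mathcal D'(Y)$.

{\rm(ii)} $S$ is an FIO of order zero associated to $\kappa$. It has a representation \eqref{eq:FIO} with
\[
\phi_j=h_j\tau,\qquad c_jD(\phi_j)^{-1/2}=\chi_j(y',-\pa_{y'}\phi_j)+O(h_j)\quad\text{on }\Sigma_j,
\]
where the push-forwards of the $\chi_j$ form a partition of unity near infinity in $T^*Y$.
\end{thm}

In general $\kappa$ is not asymptotic to a homogeneous map. Let $[z]\in S^*Y$ be the direction of $z$, and let $\mathcal C\subset S^*Y\times S^*Y$ be the set of limit points of $([\kappa(z)],[z])$ as $z\to\infty$. We regard wave front sets as subsets of $S^*Y$.

\begin{thm}\label{thm:WF}
Suppose Assumption A, and let the end be almost conic.

{\rm(i)} $\WF(Su)\subset\mathcal C\circ\WF(u)$ for all $u\in\mathcal D'(Y)$. For each $(p,p')\in\mathcal C$ there is $u\in L^2(Y)$ with $\WF(u)=\{p'\}$ and $\WF(Su)=\{p\}$.

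{\rm(ii)} Suppose also that $\hat g_r=r^{-2}g_r$ and its inverse are bounded in $C^\infty(Y)$, and that $r\pa_r\hat g_r\to0$ uniformly. Then $\mathcal C$ is the union of the graphs of $\exp(\pi H_{|\omega|_{\hat g}})$ over all limit points $\hat g$ of $\hat g_r$ as $r\to\infty$.
\end{thm}

For example, if $Y=S^1$ and $\hat g_r=(2+\sin\log\log r)^2d\theta^2$, then a singularity can be moved through any angle in $[\pi/3,\pi]$.

We now turn to the model of Ito and Nakamura \cite{IN1,IN2}. Let $P$ be a formally self-adjoint elliptic operator of second order, with smooth real coefficients, such that
\[
P=-\frac12G^{-1}(\pa_r,\pa_\theta/r)\,G\begin{pmatrix}a_1&a_2\\{}^ta_2&a_3\end{pmatrix}\begin{pmatrix}\pa_r\\\pa_\theta/r\end{pmatrix}+V\quad\text{on }M_\infty .
\]
Here $G$ is $r^{n-1}$ times a positive density on $Y$, and $G^{1/2}$ identifies functions with half-densities. In \cite{IN2}, $a_1-1$ and $V$ are symbols of order $-1-\mu$, while $a_2$ and $a_3-\hat g^{-1}$ are symbols of order $-\mu$, for some $\mu>0$ and some metric $\hat g$. We assume no rate of decay, and no limit for $a_3$.

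\begin{ass}
$|\pa_r^l\pa_\theta^\alpha(a_1,a_2,a_3,V)|\leq C_{l\alpha}r^{-l}$ for all $l,\alpha$, and $(a_1-1,a_2,V)\to0$ uniformly as $r\to\infty$. For large $r$, $a_3$ is uniformly positive and $r\pa_ra_3\leq(2-c)a_3$ with some $c>0$.
\end{ass}

The last inequality is automatic if $a_3$ converges.

\begin{thm}\label{thm:norate}
Suppose Assumption C, and let $\lambda>0$.

{\rm(i)} We can write $P-\lambda=\beta_\lambda^{1/2}(H-1)\beta_\lambda^{1/2}$, where $H=-\Delta_g+W$ and $\beta_\lambda$ is a positive function equal to $\lambda-V$ for large $r$. For large $R_1$, let $\varrho-R_1$ be the outward $g$-distance from $\{r=R_1\}$. With $\varrho$ as the radial variable, $H$ satisfies Assumptions A and B and the end is almost conic. Hence Theorems \ref{thm:FIO} and \ref{thm:WF} apply to its scattering matrix $S(\lambda)$.

{\rm(ii)} If $(a_1-1,a_2,V)=O(r^{-\mu})$ for some $\mu>0$, then after a diffeomorphism of $Y$,
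\[
\varrho^{-2}g_\varrho-a_3(\varrho/\sqrt{2\lambda},\cdot)^{-1}\to0\quad\text{in }C^\infty(Y).
\]
If also $a_3\to\hat g^{-1}$, however slowly, then $\WF(S(\lambda)u)=\exp(\pi H_{|\omega|_{\hat g}})\WF(u)$.
\end{thm}

\begin{rem}
The function $\varrho$ solves the eikonal equation and serves as a long-range modifier. Under the assumption of \cite{IN2}, $S(\lambda)$ is the scattering matrix of that paper, up to a diffeomorphism and multiplication by smooth functions of modulus one (Remark~\ref{rem:SR}).
\end{rem}

It is natural to ask whether the convergence to zero in Assumption C can be replaced by smallness. It cannot.

\begin{thm}\label{thm:sharp}
There is $v\in C^\infty(S^1)$ with the following property. Let $a_1=1$, $a_2=\e v$, $a_3=1+\e^2v^2$ and $V=0$, where $\e>0$ is small and $1/\e\notin\mathbb Z$. Then Assumption A holds, and \eqref{eq:growth} holds with the fixed upper exponent $2+2\e$, but the scattering map is not smooth on any neighborhood of infinity.
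\end{thm}

The conditions $c>0$ in Assumption C and $\nu>0$ in \eqref{eq:growth} cannot be dropped either, and the quadratic rate of curvature decay cannot be lowered (Remark~\ref{rem:border}).

The idea of the proof is that a wave with large angular momentum turns back at a large radius $R$, and sees only a tube around one geodesic. After scaling by $h=1/R$, the equation in this tube becomes a first order evolution equation, whose generator is integrable in time up to a constant. Its scattering operator is a semiclassical FIO, and Green's formula compares it with $S$. Since each scale is described in its own charts, we never have to compare the geometry at different scales with a common model.

The FIO property of the scattering matrix was discovered by Melrose and Zworski \cite{MZ} for smooth scattering metrics. Vasy \cite{Va} included Coulomb type terms, and Ito and Nakamura \cite{IN2} treated the symbol class above. For long-range perturbations $O(r^{-\mu})$ on $\R^n$, see Yafaev \cite{Ya} ($\mu>1/2$) and Nakamura \cite{Na} ($\mu>0$). Recent work concerns differential forms \cite{CW} and time-dependent equations \cite{HJ}. All these results assume a conic or flat model at infinity. On more general ends, scattering theories were constructed by Itozaki \cite{It} and by Ito and Skibsted \cite{IS1,IS2}. In particular, for $a>1/2$ the asymptotics in Theorem~\ref{thm:FIO}(i) follow from \cite{IS2}. We know of no earlier description of the singularities of $S$ in that generality. Eikonal coordinates for perturbations of order zero were used in \cite{ACH,CS}, with finite regularity. Hassell, Melrose and Vasy \cite{HMV} study homogeneous potentials through a different parametrization of eigenfunctions, to which Theorem~\ref{thm:sharp} does not refer.

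The semiclassical scaling is taken from \cite{IN2}. Pairing an exact eigenfunction with a microlocal solution is in the spirit of \cite{Va}, and the role of the sojourn time goes back to Guillemin \cite{Gu}. The results we quote are the resolvent bounds of \cite{IS1} and the standard semiclassical calculus \cite{Zw}.

Section 2 treats the geodesic flow, and Section 3 gives a partition of unity adapted to the end. In Section 4 we construct exact and asymptotic solutions. The four theorems are proved in Sections 5--8. Two geometric estimates are given in Appendix A.

We use the following notation. The norm defined by $g_r$ is $|\cdot|_r$, and $\bar a$ is a constant with $r\pa_rg_r\leq2\bar ag_r$. A sum of contractions of two tensors is written $Z*Z'$. At scale $R$ we put $h=1/R$, and $\Op$ is the Weyl $h$-quantization. Constants do not depend on the scale or on the chart. Inner products are linear in the first argument.

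\section{Classical flow and the scattering map}

\subsection{Charts and fixed coordinates}

\begin{lem}\label{lem:chart}
Suppose $g_s\geq c(s/r)^{2a'}g_r$ for $s\geq r$ (we may always take $a'=a$), and let $0<\sigma<\min(a',1)$. Let $\Phi$ be a chart of scale $R$, and fix $\vartheta\in C_0^\infty(\{|y|<\delta_0\})$.

{\rm(i)} For a smooth function $\f$ on $Y$, $|\pa_y^\alpha(\f\circ\Phi)|\leq C_\alpha R^{(1-\sigma)|\alpha|}$.

{\rm(ii)} $\vartheta\Phi^*$ and $\Phi_*\vartheta$ have norms $O(R^{C_N})$ on the Sobolev spaces $H^N$, $N\in\mathbb Z$.

{\rm(iii)} If $f\in C^\infty(Y)$ and $\chi\in C_0^\infty(\R^{2d})$ vanishes near $\eta=0$, then $\norm{\Op(\chi)\vartheta\Phi^*f}=O(R^{-\infty})$.
\end{lem}

\begin{proof}
In this proof $\nabla$ is the connection of $g_s$. The second fundamental form $\mathrm{II}=\frac12\pa_sg_s$ satisfies $|\nabla^k\mathrm{II}|_s\leq Cs^{-1-k}$. Let $\f(s,\theta)$ satisfy $|\nabla^k\pa_s\f|_s\leq Cs^{-1-k}$ for $k\geq1$. We have
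\[
\pa_s\nabla^k\f=\nabla^k\pa_s\f+\sum_{j=1}^{k-1}\nabla^{k-j}\mathrm{II}*\nabla^j\f .
\]
On covariant $k$-tensors $|\cdot|_s\leq C(r/s)^{a'k}|\cdot|_r$ for $r\leq s$. Hence, by induction on $k\geq1$,
\begin{equation}\label{eq:fixed}
|\nabla^k\f|_s\leq Cs^{-a'k}+C\int_{r_0}^s(r/s)^{a'k}r^{-1-\sigma k}dr\leq Cs^{-\sigma k}.
\end{equation}
This gives (i). In fixed coordinates on $Y$ we also have $|(d\Phi)^{-1}|\leq CR^{\bar a-1}$. So $\Phi$ is injective on balls of radius $R^{-C}$, and its local inverses have polynomially bounded derivatives. This gives (ii).

For (iii), write $f=f_0e^{-\f(R,\cdot)}\mathrm{vol}_{g_R}^{1/2}$, with a fixed function $f_0$ and $\f(s,\cdot)=\frac12\int_{r_0}^s\Delta r\,dr\geq0$. By \eqref{eq:fixed}, $\norm{(hD_y)^\alpha\vartheta\Phi^*f}\leq CR^{d/2-\sigma|\alpha|}$ for all $\alpha$. The claim follows, since $|\eta|^{2N}$ is elliptic on $\supp\chi$.
\end{proof}

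\subsection{The scattering map}

Along a unit speed geodesic in the end, put $e=|\omega|_r^2=1-\dot r^2$. Since $\ddot r=\mathrm{II}(\dot\theta,\dot\theta)$, we have $ae/r\leq\ddot r\leq\bar ae/r$. On an arc where $r$ is monotone, this gives
\begin{equation}\label{eq:angle}
(r/r')^{2\bar a}e(r)\leq e(r')\leq(r/r')^{2a}e(r),\qquad r\leq r' .
\end{equation}
Thus a geodesic with a turning point at radius $R_0>r_0$ escapes in both directions, and its part in $\{r\leq TR_0\}$ has length at most $C_TR_0$.

In a chart of scale $R$ we have $e=\sum\gamma^{jk}\eta_j\eta_k$. With $t=r/R$ as parameter, the outgoing ($+$) and incoming ($-$) geodesics solve
\begin{equation}\label{eq:ham}
\frac{dy}{dt}=\pm\frac{\pa_\eta e}{2\sqrt{1-e}},\qquad\frac{d\eta}{dt}=\mp\frac{\pa_ye}{2\sqrt{1-e}} .
\end{equation}

\begin{lem}\label{lem:ode}
There is $\delta_1>0$ with the following property. Let $1\leq T\leq t_1\leq\infty$, $|y_1|\leq\delta_0/4$ and $|\eta_1|\leq\delta_1T^{\nu/2}$. Then \eqref{eq:ham} has a unique solution on $[T,\infty]$ with value $(y_1,\eta_1)$ at $t_1$. It satisfies $|y-y_1|\leq\delta_0/4$, $e\leq1/2$ and $|\eta_1|/2\leq|\eta|\leq2|\eta_1|$.
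\end{lem}

\begin{proof}
As long as these bounds hold, Assumption B gives $e\leq C\delta_1^2$, and it bounds the total variations of $y$ and $\log|\eta|$ by $C|\eta_1|T^{-\nu}\leq C\delta_1$. So the bounds persist if $\delta_1$ is small. The vector field and its Lipschitz constant are integrable in $t$, which allows $t_1=\infty$.
\end{proof}

For large $z=(\theta,\omega)$, define $R(z)$ by $|\omega|_{R(z)}=1$.

\begin{lem}\label{lem:kappa}
Each large $z$ is the incoming limit of a unique geodesic. It has a turning point at a radius comparable to $R(z)$. The limits $\kappa(z)$ and $\tau(z)$ exist, and $R(\kappa(z))$ is comparable to $R(z)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:ode} in a chart of scale $R=R(z)$ centered at $\theta$, with $t_1=\infty$ and a fixed large $T$. This gives existence and uniqueness, and $e\geq c$ at $r=TR$. By \eqref{eq:angle}, $e$ reaches $1$ at a radius $R_0\in[c'R,TR]$. Choose a constant $T'$ with $T'^{-a}\leq\delta_1$. At the point of the outgoing leg with $r=T'R_0$ we have $T'^{-2\bar a}\leq e\leq\delta_1^2$. Lemma~\ref{lem:ode}, with $t_1=T=1$ in a chart of scale $T'R_0$ centered there, gives the assertions on $\kappa$. Finally, $\tau$ exists because $1-|\dot r|=O(t^{-1-\nu})$ on both legs.
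\end{proof}

By time reversal, $\kappa$ is a bijection between neighborhoods of infinity.

\subsection{Coordinates along a geodesic}

Fix $K\geq1$. Let $\Phi^-$ be a chart of large scale $R$, and let $z$ be represented by $X_-=(0,\eta_-)$ with $K^{-1}\leq|\eta_-|\leq K$. Constants below may depend on $K$.

\begin{lem}\label{lem:tube}
There are constants $T,\delta>0$, a chart $\Phi^+$ of scale $R$, a curve $y(t)$ with $y(\pm\infty)=0$, and a local diffeomorphism
\[
\Psi:\{(t,y)\in\R\times\R^d\mid|y-y(t)|<\delta\}\to M_\infty
\]
with the following properties. The geodesic of Lemma~\ref{lem:kappa} is $t\mapsto\Psi(t,y(t))$. For $\pm t\geq T$ we have $\Psi(t,y)=(R|t|,\Phi^\pm(y))$. For $|t|\leq2T$, the metric $R^{-2}\Psi^*g$, its inverse, $R^2\Psi^*W$ and $y(t)$ are bounded in $C^\infty$, the radius is comparable to $R$, and each point has $O(R^C)$ preimages.
\end{lem}

\begin{proof}
Center $\Phi^+$ at the base point of $\kappa(z)$. By Lemma~\ref{lem:kappa}, $\kappa(z)$ is represented by $(0,\eta_+)$ with $|\eta_+|$ comparable to $1$. Take $T$ so large that $TR/4$ exceeds the turning radius and Lemma~\ref{lem:ode} describes both legs for $r\geq TR/2$. This defines $y(t)$ and $\Psi$ for $|t|\geq T/2$.

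The arc in $\{r\leq2TR\}$ has bounded length for $R^{-2}g$. By Assumption A, Fermi coordinates $(s,x)$ along it give an immersed tube of fixed width, in which the metric, its inverse, $R^2W$ and $r/R$ are bounded in $C^\infty$. By \eqref{eq:angle}, $|\dot r|\geq c$ for $r\geq TR/3$. We can therefore extend $t=\pm r/R$ from the two parts $\{r\geq TR/2\}$ to the whole tube, with bounded derivatives and with $dt/ds\geq c$ on the geodesic. Then $(t,x)$ are coordinates on a smaller tube.

For $T/2\leq|t|\leq T$, the two systems are related by $y=y(t)+\Xi_t(x)$ with $\Xi_t(0)=0$. After composing $\Phi^+$ with a reflection if necessary, the matrices $\Xi_t'(0)$ lie in a fixed compact subset of one component of $GL(d)$. Modifying these data only on $|t|<T$, we join the two pieces of $y(t)$, join the linear parts of $\Xi_t$ within that component, and cut off the nonlinear parts. This can be done with bounded derivatives, and gives $\Psi$ for small $\delta$. The number of preimages is estimated as in Lemma~\ref{lem:chart}(ii).
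\end{proof}

Let $\ell(t,y,\zeta,\eta)=|(\zeta,\eta)|^2-1$, the norm being that of $R^{-2}\Psi^*g$, and let $X(t)=(y(t),\eta(t))$ describe the central geodesic. Along it $\pa_\zeta\ell=2\,dt/ds\geq c$. After decreasing $\delta$, we can solve $\ell=0$ as $\zeta=\zeta_0(t,X)$ for $|X-X(t)|<\delta$, with $\pa_\zeta\ell\geq c/2$. For $|t|\geq T$ we have $\zeta_0=\sqrt{1-e}$, so $\zeta_0-1$ and all its derivatives are $O(\jap t^{-1-\nu})$. Nearby geodesics solve
\begin{equation}\label{eq:red}
dy/dt=-\pa_\eta\zeta_0,\qquad d\eta/dt=\pa_y\zeta_0 .
\end{equation}
The flow maps between any two times in $[-\infty,\infty]$ are thus canonical and bounded in $C^\infty$ near $X(t)$. The map from $-\infty$ to $\infty$ represents $\kappa$, which is therefore smooth and canonical.

\section{Microlocal partition of unity at infinity}

Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $k(v)$ be the inverse Fourier transform of $\psi(|\xi|)$ on $\R^d$, so that $\int k=1$. Using $g_R$ for lengths, measures and the exponential map, and to identify half-densities with functions, we set
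\[
\Pi_Rf(\theta)=\int_{T_\theta Y}k(v)\,\psi\bigl(|v|/(\delta'R)\bigr)f(\exp_\theta v)\,dv ,
\]
where $\delta'\ll\delta_0$ is fixed. The kernel of $\Pi_R$ is smooth.

\begin{lem}\label{lem:low}
The $\Pi_R$ are self-adjoint and uniformly bounded on $L^2(Y)$, and $\Pi_R\to1$ strongly. If $\nabla^{r}$ is the connection of $g_r$, then for $r\geq R$,
\begin{equation}\label{eq:poincare}
\norm{(1-\Pi_R)f}\leq C(r/R)^{\bar a}\bigl(\bigl\|\,|\nabla^rf|_r\bigr\|+R^{-1}\norm f\bigr).
\end{equation}
\end{lem}

\begin{proof}
The Liouville measure on $TY$ is invariant under the geodesic flow and under $v\mapsto-v$. This gives symmetry and boundedness. Together with
\[
|f(\exp_\theta v)-f(\theta)|\leq|v|\int_0^1|\nabla^Rf|(\exp_\theta sv)\,ds,
\]
it also gives \eqref{eq:poincare} for $r=R$. On half-densities, $\nabla^r$ and $\nabla^R$ differ by the one-form $\frac12d\int_R^r\Delta r$, whose $g_r$-norm is $O(R^{-1})$. Since $|\cdot|_R\leq(r/R)^{\bar a}|\cdot|_r$ on covectors, \eqref{eq:poincare} follows. For smooth $f$ and $r=R$, its right hand side is $O(R^{-\sigma})$ by \eqref{eq:fixed}. This proves the strong convergence.
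\end{proof}

We say an operator $A$ on $\R^d$ is \emph{$\delta_2$-localized at} $(0,\eta_0)$ if its kernel is $(2\pi h)^{-d}\int e^{i(y-y')\cdot\eta/h}c(y,y',\eta)\,d\eta$, where $c$ is bounded in $C^\infty$ and supported in $|y|+|y'|+|\eta-\eta_0|<\delta_2$.

\begin{lem}\label{lem:part}
There is $K$ such that, for every small $\delta_2>0$ and all large $R$,
\[
\Pi_{2R}-\Pi_R=\sum_jB_j+O(R^{-\infty})\ \text{ in }C^\infty(Y\times Y),\qquad B_j=(\Phi_j)_*A_j\Phi_j^* .
\]
There are $O(R^C)$ terms, $\Phi_j$ is a chart of scale $R$, and $A_j$ is $\delta_2$-localized at a point $(0,\eta_j)$ with $K^{-1}\leq|\eta_j|\leq K$. The principal symbols $\chi_j$ of the $A_j$ are non-negative, and their push-forwards sum to $\psi(|\omega|_{2R})-\psi(|\omega|_R)$.
\end{lem}

\begin{proof}
Let $\delta_3\ll\delta_2$. Choose $O(R^C)$ charts $\Phi_i$ such that the images of $\{|y|<\delta_3\}$ cover $Y$. Choose Borel sets $E_i\subset\{|y|<\delta_3\}$ whose disjoint union is mapped bijectively onto $Y$. Let $k_0\geq0$ be smooth, radial, supported in $|v|<\delta_3$, and of integral $1$. Using the metric $R^{-2}\Phi_i^*g_R$, put
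\[
\vartheta_i(y)=\int1_{E_i}(\exp_yv)\,k_0(v)\,dv .
\]
These functions are supported in $|y|\leq2\delta_3$, and the substitution $y'=\exp_yv$ shows that they are bounded in $C^\infty$. Each short geodesic segment in $Y$ has exactly one lift which ends in one of the $E_i$. Hence $\sum_i\sum_{\Phi_i(y)=\theta}\vartheta_i(y)=1$ for every $\theta$, that is, $\sum_i(\Phi_i)_*\vartheta_i\Phi_i^*=1$.

Local isometries commute with exponential maps. Therefore
\[
\vartheta_i\Phi_i^*(\Pi_{2R}-\Pi_R)=\vartheta_i(\widetilde\Pi_{2R}-\widetilde\Pi_R)\Phi_i^*,
\]
where the $\widetilde\Pi$ are defined by the same formula with the pulled back metrics. Writing $k$ as a Fourier integral, we see that they are $h$-pseudodifferential operators with principal symbols $\psi(|\omega|_{2R})$ and $\psi(|\omega|_R)$. Modulo $O(h^\infty)$, their full symbols equal $1$ for small $\eta$ and vanish for large $\eta$. So the difference is microlocalized in $K^{-1}\leq|\eta|\leq K$. We finish by applying a finite partition of unity in $\eta$ and cutting off the kernels near the diagonal. The errors are controlled by Lemma~\ref{lem:chart}(ii).
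\end{proof}

\section{Generalized eigenfunctions and asymptotic solutions}

\subsection{Boundary pairing}

We quote the following from \cite{IS1}, Theorem 1.7 and Corollaries 1.11--1.13, in the numbering of the arXiv version. Assumption A implies the conditions there for $H/2$ at energy $1/2$, with the parameters $\sigma=2a$, $\tau=\rho=2$ and $q_1=0$ of that paper.

\begin{prop}\label{prop:IS}
For $\psi\in\B$ there is a unique $v=G_+\psi\in\B^*$ such that $(H-1)v=\psi$ and $(D_r-1)v\to0$ in the mean. It satisfies $\norm v_{\B^*}\leq C\norm\psi_\B$. If $\beta>0$ is small and $r^\beta\psi\in\B$, then $r^{\beta-1/2}|\nabla^rv|_r\in L^2(M_\infty)$.
\end{prop}

Let $f\in C^\infty(Y)$, and let $\chi(r)$ be a cut-off to the end. Assumption B at scale $r_0$ shows that $\psi=(H-1)(\chi e^{-ir}f)$ satisfies $\norm{\psi(r)}=O(r^{-1-\nu})$. Thus $r^\beta\psi\in\B$ for $\beta<\nu$, and $u_f=\chi e^{-ir}f-G_+\psi$ is the unique solution in Theorem~\ref{thm:FIO}(i). For large $r$ we write
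\[
u_f(r)=e^{-ir}f+e^{ir}w_f(r),
\]
so that $w_f'\to0$ in the mean.

We say that a smooth $v$ \emph{has data} $(\f_-,\f_+)$ if $(H-1)v\in\B$, and if $v-e^{-ir}\f_--e^{ir}\f_+$ and its $r$-derivative tend to $0$ in $L^2(Y)$. At first we define $S$ as a weak limit. Its unitarity is proved in Section 5.

\begin{lem}\label{lem:pair}
The averages of $\norm{w_f(r)}^2$ tend to $\norm f^2$. There is a contraction $S$ on $L^2(Y)$ such that $\jap{w_f(r)-Sf,\f}\to0$ in the mean for each $\f\in L^2(Y)$, and $S^*\bar f=\overline{Sf}$. If $v$ has data $(\f_-,\f_+)$, then
\begin{equation}\label{eq:pair}
\norm{S\f_--\f_+}\leq C\norm{(H-1)v}_\B .
\end{equation}
\end{lem}

\begin{proof}
Put $[u,v](r)=\jap{u(r),v'(r)}-\jap{u'(r),v(r)}$. By Green's formula, $-[u_f,v](\rho)$ is the integral of $u_f\overline{(H-1)v}$ over $M\setminus\{r>\rho\}$. In particular $[u_f,u_f]=0$, and averaging this gives the first claim.

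For smooth $\f$, $[u_f,e^{ir}\f]=-\jap{2iw_f+w_f',\f}$ converges as $r\to\infty$, because $(H-1)(\chi e^{ir}\f)\in\B$. So $\jap{w_f,\f}$ converges in the mean, to a limit bounded by $\norm f\norm\f$. This defines $S$, and the convergence extends to $\f\in L^2$ by density. Averaging $[u_f,\bar u_\f]=0$ gives $\int_Yf\,S\f=\int_Y\f\,Sf$, which is the formula for $S^*$.

Next take $v=\overline{G_+\psi}$ with $\psi\in C_0^\infty(M)$. The terms of $[u_f,v]$ that contain $w_f$ cancel in the mean, so $|\int u_f\psi|\leq C\norm f\norm\psi_\B$. Hence $\norm{u_f}_{\B^*}\leq C\norm f$. If $v$ has data $(\f_-,\f_+)$, averaging gives
\begin{equation}\label{eq:green}
\lim_{r\to\infty}[u_f,v](r)=2i\bigl(\jap{f,\f_-}-\jap{Sf,\f_+}\bigr).
\end{equation}
It follows that $\norm{S^*\f_+-\f_-}\leq C\norm{(H-1)v}_\B$. We apply this to $\bar v$, which has data $(\bar\f_+,\bar\f_-)$, and obtain \eqref{eq:pair}.
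\end{proof}

\subsection{Reduction to a first order equation}

In the tube of Lemma~\ref{lem:tube}, $H-1$ becomes
\[
L=L_2(hD_t)^2+L_1hD_t+L_0 ,
\]
where $L_k$ is an $h$-differential operator in $y$ of order $2-k$. The Weyl symbol of $L$ is $\ell+O(h^2)$. The coefficients of $L-((hD_t)^2-1)$ are $O(\jap t^{-1-\nu})$ with all derivatives, and we extend them to all $y$ with the same bounds. For an operator $\Lambda(t)$ acting in $y$, we have the usual factorization
\begin{equation}\label{eq:factor}
L=(L_2hD_t+L_2\Lambda+L_1)(hD_t-\Lambda)+\mathcal R,\qquad
\mathcal R=L_2\bigl(\Lambda^2+(hD_t\Lambda)\bigr)+L_1\Lambda+L_0 .
\end{equation}

\begin{lem}\label{lem:ricc}
There is $b(t)\sim\sum h^jb_j(t)$, supported in $|X-X(t)|<\delta$ and $O(\jap t^{-1-\nu})$ with all derivatives, with the following properties on $|X-X(t)|<\delta/2$. For $\Lambda=1+\Op(b)$, the symbol of $\mathcal R$ and its derivatives are $O(h^\infty\jap t^{-1-\nu})$. Moreover $b_0=\zeta_0-1$, and $\int_\R b_1\,dt=0$ along each trajectory of \eqref{eq:red} that stays in this set.
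\end{lem}

\begin{proof}
The choice $b_0=\zeta_0-1$ removes the leading term of $\mathcal R$. The term of order $h^j$ is $\pa_\zeta\ell(\zeta_0)\,b_j$ plus a differential polynomial in $b_0,\dots,b_{j-1}$ and the coefficients of $L-((hD_t)^2-1)$. This polynomial has no constant term, so it is $O(\jap t^{-1-\nu})$. Since $\pa_\zeta\ell$ is bounded below, we can solve for the $b_j$ successively. We multiply them by a cut-off function of $X-X(t)$ and take an asymptotic sum.

The first factor in \eqref{eq:factor} has a principal symbol $e_0$ with $\ell=e_0(\zeta-\zeta_0)$. The subprincipal symbol of $L$ vanishes, and hence
\[
e_0b_1=\tfrac1{2i}\{e_0,\zeta-\zeta_0\}=\tfrac i2H_{\zeta-\zeta_0}e_0\quad\text{on }\zeta=\zeta_0 .
\]
Thus $b_1=\frac i2\frac d{dt}\log e_0$ along trajectories. Since $e_0\to2$ as $t\to\pm\infty$, its integral vanishes.
\end{proof}

\subsection{The scattering matrix in a chart}

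By the bounds on the flow \eqref{eq:red}, we can fix $\delta_2>0$ such that a trajectory which comes within $2\delta_2$ of $X(t)$ at one time in $[-\infty,\infty]$ stays within $\delta/4$ of it at all times. We may assume $\delta<|\eta_\pm|$.

\begin{prop}\label{prop:local}
Let $A$ be $\delta_2$-localized at $X_-$, with principal symbol $\chi$. Then
\[
\norm{S(\Phi^-)_*A-(\Phi^+)_*F}_{L^2\to L^2}=O(R^{-\infty}),
\]
where $F$ has the form and the properties required in \eqref{eq:FIO}. On its critical set, $\phi=h\tau$ and $cD(\phi)^{-1/2}=\chi+O(h)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $U(t,t')$ be the propagator of $hD_tU=\Op(b(t))U$. The new time variable $\int_0^t\jap s^{-1-\nu/2}ds$ turns this into an equation on a compact interval. Its symbol is continuous in time with values in a bounded subset of $C_0^\infty$, and has real principal part. So the standard results on propagators (\cite{Zw}, Chapters 10 and 11) apply uniformly for $t,t'\in[-\infty,\infty]$. The operators $U(t,t')$ are uniformly bounded on the semiclassical Sobolev spaces, and transport microsupports along the flow of $-b_0$, modulo $O(h^\infty)$.

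Moreover, we can divide $[-\infty,\infty]$ into a fixed number $N$ of intervals $I_k$, on each of which the propagator has, modulo $O(h^\infty)$, the kernel
\[
(2\pi h)^{-d}\int e^{i(\phi^k(y,\eta)-y'\cdot\eta)/h}c^k(y,\eta)\,d\eta,\qquad
c^k=|\det\pa_y\pa_\eta\phi^k|^{1/2}e^{i\int_{I_k}b_1dt}+O(h).
\]
Here $\phi^k$ is obtained by solving $\pa_t\phi=b_0(t,y,\pa_y\phi)$ with initial value $y\cdot\eta$, and $\pa_y\pa_\eta\phi^k$ is close to the identity.

We compose these $N$ kernels with that of $A$, inserting compactly supported cut-offs which equal $1$ near the trajectories issued from the microsupport of $A$. The result is an operator $F=U(\infty,-\infty)A+O(h^\infty)$ of the form \eqref{eq:FIO}, where $\xi$ collects all intermediate positions and momenta. Its critical points correspond to trajectories of \eqref{eq:red}, so its phase $\phi$ parametrizes $\kappa$. With the variables ordered along the composition, the matrix defining $D(\phi)$ is block triangular, and $D(\phi)=\prod_k|\det\pa_y\pa_\eta\phi^k|$. The formula for $c$ now follows from $\int b_1dt=0$. The critical value of $\phi$ is
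\[
\int(\eta\cdot dy+\zeta_0\,dt-dt)=h\tau,
\]
because $\eta\cdot dy+\zeta_0\,dt$ is the length element of $R^{-2}g$ along the geodesic.

\textbf{Step 2.} Let $\vartheta(y)$ be supported in $|y|<\delta/2$ and equal to $1$ for $|y|\leq\delta/3$. For $\f\in L^2(\R^d)$, put
\[
v_0(t)=e^{it/h}U(t,-\infty)A\f,\qquad v_1=\vartheta(y-y(t))v_0 .
\]
Then $hD_tv_0=\Lambda v_0$, and so $Lv_1=\vartheta\mathcal Rv_0+[L,\vartheta]v_0$. The coefficients of the commutator are $O(\jap t^{-1-\nu})$, since the derivatives of $y(t)$ obey this bound. As $v_0(t)$ is microlocalized within $\delta/4$ of $X(t)$, Lemma~\ref{lem:ricc} gives
\begin{equation}\label{eq:error}
\norm{Lv_1(t)}\leq C_Nh^N\jap t^{-1-\nu}\norm\f\quad\text{for all }N .
\end{equation}
Let $v=\Psi_*(R^{1/2}v_1|dt\,dy|^{1/2})$. Push-forward commutes with the differential operator. By Lemmas~\ref{lem:chart}(ii) and \ref{lem:tube}, it loses only a fixed power of $R$ in the norms. Hence $\norm{(H-1)v}_\B=O(R^{-\infty})\norm\f$. Since $e^{it/h}=e^{\pm ir}$ for $\pm t\geq T$, $v$ has the data
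\[
\f_-=(\Phi^-)_*A\f,\qquad\f_+=(\Phi^+)_*\vartheta U(\infty,-\infty)A\f .
\]
The assertion follows from \eqref{eq:pair}.
\end{proof}

\section{Proof of Theorem \ref{thm:FIO}}

Take $K$ from Lemma~\ref{lem:part}, and then $\delta_2$ from Section 4.3. Apply Lemma~\ref{lem:part} at all dyadic scales $R\geq R_*$, with $R_*$ large. Proposition~\ref{prop:local} gives
\[
SB_j=S_j+E_j,\qquad S_j=(\Phi_j^+)_*F_j(\Phi_j^-)^*,\qquad\norm{E_j}_{L^2\to L^2}=O(R_j^{-\infty}).
\]
By Lemma~\ref{lem:chart}(ii), $B_j$ and $S_j$ have norms $O(R_j^{C_N})$ from $H^{-N}$ to $H^N$.

\textbf{Step 1.} We show that $S$ preserves smoothness. Let $f\in C^\infty(Y)$. By Lemma~\ref{lem:chart}(iii), $B_j^*S^*f=S_j^*f+E_j^*f$ is $O(R_j^{-\infty})$ in $L^2$. It is polynomially bounded in every $H^N$, and hence it is $O(R_j^{-\infty})$ in $C^\infty$ by interpolation. Lemmas~\ref{lem:low} and \ref{lem:part} show that $1-\sum B_j$ is smoothing, the sum being taken scale by scale. Therefore $S^*f$ is smooth, and so is $Sf=\overline{S^*\bar f}$. The closed graph theorem and duality give continuity on $C^\infty$ and $\mathcal D'$.

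\textbf{Step 2.} It follows that $E_j=SB_j-S_j$ has norm $O(R_j^{C_N})$ from $H^{-2N}$ to $H^{2N}$. Interpolating with the $L^2$-bound, we find that it is $O(R_j^{-\infty})$ from $H^{-N}$ to $H^N$. So $\sum E_j$ has a smooth kernel, and $S-\sum S_j$ is smoothing. The push-forwards of the $\chi_j$ sum to $1-\psi(|\omega|_{R_*})$. This proves (ii).

\textbf{Step 3.} Fix $f\in C^\infty(Y)$. We claim that, for some constant $T_1$,
\begin{equation}\label{eq:tight}
\norm{B_j^*u_f(r_1)}\leq C_NR_j^{-N}\quad\text{for all }r_1\geq T_1R_j .
\end{equation}
We work in the chart $\Phi$ of $B_j$, with $t=r/R_j$. The incoming half of a tube and the time reversal of such a half give operators $\Lambda_\pm=\pm1+\Op(b_\pm)$ as in Lemma~\ref{lem:ricc}. They are attached to the outgoing and incoming trajectories with limit $(0,\eta_j)$. Choose $T_1$ such that, for $t\geq T_1$, both trajectories are within $\delta_2$ of this point and $\Lambda_+-\Lambda_-$ has a pseudodifferential inverse with uniformly bounded symbol.

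For $t_1=r_1/R_j$ and $\f\in L^2(\R^d)$, solve
\[
hD_tv_\pm=\Lambda_\pm v_\pm,\qquad v_\pm(t_1)=(\Lambda_+-\Lambda_-)(t_1)^{-1}A_j\f ,
\]
and put $v=\Phi_*\vartheta(v_+-v_-)$ on $r\geq r_1$. Then $v(r_1)=0$ and $v'(r_1)=i\Phi_*A_j\f$. As in \eqref{eq:error}, $(H-1)v$ is $O(R_j^{-\infty})\norm\f$ in $\B$ on $r\geq r_1$. The data of $v$ are push-forwards of functions microlocalized away from $\eta=0$. Since $f$ and $Sf$ are smooth, Lemma~\ref{lem:chart}(iii) shows that the right hand side of \eqref{eq:green} is $O(R_j^{-\infty})\norm\f$. By Green's formula on $r\geq r_1$, the same is true of $[u_f,v](r_1)=\jap{u_f(r_1),i\Phi_*A_j\f}$. This proves \eqref{eq:tight}.

\textbf{Step 4.} By \eqref{eq:tight} and Lemmas~\ref{lem:chart}(iii) and \ref{lem:part},
\[
\norm{(\Pi_{2R}-\Pi_R)w_f(r)}\leq CR^{-1}(1+\norm{w_f(r)}),\qquad r\geq T_1R .
\]
Let $R'$ be dyadic and comparable to $r^{1-\e}$. If $\e$ is small, then $(1-\Pi_{R'})w_f(r)\to0$ in the mean, by \eqref{eq:poincare} and the last assertion of Proposition~\ref{prop:IS}. Summing over the scales between $R$ and $R'$, we see that the averages of $\norm{(1-\Pi_R)w_f(r)}^2$ have upper limit $O(R^{-2})$. On the other hand, $\Pi_R$ is compact, so $\Pi_R(w_f(r)-Sf)\to0$ in the mean by Lemma~\ref{lem:pair}. Letting $R\to\infty$, we conclude that $w_f(r)-Sf\to0$ in the mean. Hence $\norm{Sf}=\norm f$. Since $S^*\bar f=\overline{Sf}$, $S^*$ is also isometric, and (i) is proved. \qed

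\section{Proof of Theorem \ref{thm:WF}}

For $X=(y_0,\eta_0)$, let $\Gamma_X(y)=(\pi h)^{-d/4}e^{i(y-y_0)\cdot\eta_0/h-|y-y_0|^2/2h}$ be the coherent state at $X$.

\begin{lem}\label{lem:packet}
Let $X$ represent $z$ in a chart of scale $R$, with $|\eta_0|$ comparable to $1$, and let $\vartheta$ be as in Lemma~\ref{lem:chart}. If $[z]$ stays in a closed set disjoint from $\WF(u)$, then $\jap{u,\Phi_*\vartheta\Gamma_X}=O(R^{-\infty})$. If it stays in a closed set disjoint from the microsupport of a classical pseudodifferential operator $Q$, then $Q\Phi_*\vartheta\Gamma_X=O(R^{-\infty})$ in $C^\infty$.
\end{lem}

\begin{proof}
Since the end is almost conic, Lemma~\ref{lem:chart}(i) and \eqref{eq:growth} show that $(d\Phi)^{-1}$ and all derivatives of $\Phi$ are $O(R^\e)$ for every $\e>0$. In particular, $z=(\theta,\omega)$ satisfies $R^{1-\e}\leq|\omega|\leq R^{1+\e}$ for large $R$. With a negligible error we cut off $\Gamma_X$ to $|y-y_0|\leq h^{1/3}$. On this ball $\Phi$ is injective, with image in one fixed coordinate patch.

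The Fourier transform of the push-forward at $\xi$ is an integral with phase $R\eta_0\cdot y-\xi\cdot\Phi(y)$. If $|\xi-\omega|\geq R^{3/4}$, its gradient is at least $cR^{-\e}|\xi-\omega|$. Each integration by parts then gains a factor
\[
R^{C\e}\bigl(R^{1/2}|\xi-\omega|^{-1}+|\xi||\xi-\omega|^{-2}\bigr)\leq C|\xi-\omega|^{-1/4}.
\]
So the Fourier transform is $O((R+|\xi|)^{-\infty})$ outside a shrinking cone around $\omega$. Both assertions follow.
\end{proof}

We use the identity $1=(2\pi h)^{-d}\int\jap{\,\cdot\,,\Gamma_X}\Gamma_X\,dX$ on both sides of $F_j$. By non-stationary phase, $\jap{F_j\Gamma_{X'},\Gamma_X}$ is $O(h^\infty\jap{(X,X')}^{-\infty})$ unless $(X,X')$ is within $h^{1/4}$ of the part of the graph of $\kappa$ parametrized by $\Sigma_j$. For the remaining pairs, the bounds $O(R^\e)$ show that the distance of the two directions from $\mathcal C$ tends to $0$ as $R_j\to\infty$.

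Let $p\notin\mathcal C\circ\WF(u)$. Choose neighborhoods $\mathcal U$ of $p$ and $\mathcal V$ of $\WF(u)$ such that $\overline{\mathcal U}\times\overline{\mathcal V}$ does not meet $\mathcal C$. Let $Q$ be elliptic at $p$, with microsupport in $\mathcal U$. For large $j$, one of the two cases of Lemma~\ref{lem:packet} applies to each remaining pair. Hence $QS_ju=O(R_j^{-\infty})$ in $C^\infty$, and $p\notin\WF(Su)$.

Conversely, let $([\kappa(z_k)],[z_k])\to(p,p')$, where $R_k=R(z_k)$ satisfies $R_{k+1}\geq R_k^2$. Represent $z_k$ by $X_k$ in a chart $\Phi_k$ of scale $R_k$ centered at its base point. Let $A_k$ be $\delta_2$-localized at $X_k$ and microlocally equal to $1$ near it. Put
\[
u_k=(\Phi_k)_*A_k\Gamma_{X_k},\qquad u=\sum R_k^{-1}u_k .
\]
Then $\norm{u_k}\to1$, and $\WF(u)\subset\{p'\}$ by Lemma~\ref{lem:packet}. Proposition~\ref{prop:local}, with the interpolation of Section 5, gives $\WF(Su)\subset\{p\}$ in the same way. The Fourier transforms of the $u_k$ are concentrated at separated scales, so $R_k\jap{u,u_k}\to1$. By Lemma~\ref{lem:chart}(iii), $u$ is not smooth, and therefore neither is $Su$. This proves (i).

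For (ii), let $R_k\to\infty$, $\hat g_{R_k}\to\hat g$ and $z_k/R_k\to z\neq0$. Since $r\pa_r\hat g_r\to0$, the rescaled metrics $dt^2+t^2\hat g_{R_kt}$ converge locally uniformly to the cone $dt^2+t^2\hat g$. They are locally bounded in $C^\infty$, so all derivatives converge. Assumption B controls the flow for large $t$ uniformly in $k$. Thus $\kappa(z_k)/R_k$ tends to the image of $z$ under the scattering map of the cone, which is $\exp(\pi H_{|\omega|_{\hat g}})z$ (\cite{IN2}, Section 2). Every sequence $z_k\to\infty$ has a subsequence of this kind, with $R_k=R(z_k)$. Every pair $(\hat g,z)$ occurs, as we see by taking $z_k=R_kz$. \qed

\section{Proof of Theorem \ref{thm:norate}}

\textbf{Step 1.} Let $g$ be the metric whose dual is the principal symbol of $\beta_\lambda^{-1}P$. The operator $\beta_\lambda^{-1/2}(P-\lambda)\beta_\lambda^{-1/2}$ is real and symmetric, so it equals $-\Delta_g+W-1$ for a function $W$. On the end, $W$ consists of terms with two derivatives of the coefficients and of $G$. Hence $W$ and $\Rm$ satisfy the bounds of Assumption A in terms of $r$.

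From now on we write $r$ for $\sqrt{2\lambda}\,r$. By Assumption C and interpolation, $g$ differs from $g^0=dr^2+r^2a_3^{-1}$ by a tensor whose $k$-th derivatives are $o(r^{-k})$. The metric $g^0$ satisfies the convexity condition with some $a>0$. We write $\epsilon(r)$ for various bounds which are uniformly small on $r\geq R_1$ when $R_1$ is large, and tend to $0$ as $r\to\infty$.

Let $x(\varrho)$, $\varrho\geq R_1$, be an outward unit speed geodesic normal to $\{r=R_1\}$. Then
\[
\ddot r\geq\bigl(a(1-\dot r^2)-\epsilon\bigr)/r,\qquad\dot r\leq1+\epsilon,\qquad\dot r(R_1)\geq1-\epsilon .
\]
Integrating this inequality gives $\dot r=1+O(\epsilon)$. Hence $|\dot x-\pa_r|\leq\epsilon$ and $r/\varrho=1+O(\epsilon)$.

\textbf{Step 2.} Let $\mathsf A_0$ be the compression of $\nabla^2r$ to $\dot x^\perp$. For $g^0$, the Hessian of $r$ annihilates $\pa_r$ and satisfies the Riccati equation along $\pa_r$. Therefore
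\[
\dot{\mathsf A}_0+\mathsf A_0^2+\Rm(\cdot,\dot x)\dot x=O(\epsilon r^{-2}),\qquad\mathsf A_0\geq(a-\epsilon)/r .
\]
Fix an exact cone metric $g^*=dr^2+r^2\hat g_*$. It is uniformly equivalent to $g$. In the model $g^0$, the equation $\nabla_{\pa_r}J=(\nabla^2r)J$ for a tangential field says that its $\theta$-components are constant, so that $\pa_r\log|J|_{g^*}=1/r$. This derivative is a pointwise expression in $J$, the velocity and the first derivatives of the metrics. Consequently, for $J\perp\dot x$,
\begin{equation}\label{eq:jacobi}
\dot J=(\mathsf A_0+O(\epsilon/r))J\quad\Longrightarrow\quad\frac d{d\varrho}\log|J|_{g^*}=\frac{1+O(\epsilon)}r .
\end{equation}

Let $\mathsf A$ be the shape operator of the parallel hypersurfaces, defined up to the first focal point, and put $\mathsf D=\mathsf A-\mathsf A_0$. Then $\mathsf D(R_1)=O(\epsilon/R_1)$ and
\[
\dot{\mathsf D}+\mathsf A_0\mathsf D+\mathsf D\mathsf A_0=-\mathsf D^2+O(\epsilon r^{-2}).
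\]
If $J_1,J_2$ solve $\dot J=\mathsf A_0J$, the left hand side gives the derivative of $\jap{\mathsf DJ_1,J_2}$. By \eqref{eq:jacobi}, $|J|$ grows at least like $r^{3/4}$. So $m(r)=r|\mathsf D|$ satisfies
\[
m(r)\leq C(R_1/r)^{1/2}\epsilon(R_1)+C\int_{R_1}^r(s/r)^{1/2}\bigl(m(s)^2+\epsilon(s)\bigr)\frac{ds}s .
\]
As long as $Cm\leq1/4$, Gronwall's inequality gives the same bound without the term $m^2$ and with the exponent $1/4$. By continuity, $m=O(\epsilon)$ for all $r\geq R_1$, if $R_1$ is large. Thus there are no focal points, and $a/(2\varrho)\leq\mathsf A\leq C/\varrho$.

The normal exponential map is a proper local diffeomorphism into $\{r\geq R_1\}$, and each boundary point has exactly one preimage. It is therefore a diffeomorphism, and $g=d\varrho^2+g_\varrho$. Applying \eqref{eq:jacobi} to $\dot J=\mathsf AJ$ shows that the end is almost conic. Lemma~\ref{lem:symbol} now gives Assumption A, and Lemma~\ref{lem:growth} gives Assumption B. This proves (i).

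\textbf{Step 3.} Under the hypothesis of (ii), all the bounds $\epsilon$ above are $O(r^{-\mu'})$ for some $\mu'>0$. Write the geodesic starting at $y\in Y$ as $(r(\varrho,y),\Theta_\varrho(y))$. Then
\[
r/\varrho-1=O(\varrho^{-\mu'}),\qquad\pa_\varrho(\f\circ\Theta_\varrho)=\jap{\nabla\varrho,\nabla\f}=O(\varrho^{-1-\mu'})
\]
for each smooth function $\f(\theta)$. These two functions have orders $0$ and $-1$ in the sense of Appendix A. By \eqref{eq:tensor} and interpolation, the same bounds hold for all their $y$-derivatives, with $\mu'/2$ in place of $\mu'$. So $\Theta_\varrho\to\Theta$ in $C^\infty$.

By \eqref{eq:jacobi}, $|J|$ is now comparable to $\varrho$, and hence $d\Theta$ is invertible. As $\Theta$ is homotopic to the identity, it is a diffeomorphism. Using it to identify the two copies of $Y$, we obtain the stated convergence of the metrics. If $a_3$ converges, then $\varrho\pa_\varrho\hat g_\varrho\to0$ by interpolation, and Theorem~\ref{thm:WF} gives one inclusion between the wave front sets. The other follows from $S^{-1}u=\overline{S\bar u}$. \qed

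\begin{rem}\label{rem:SR}
Under the assumption of \cite{IN2}, the angular momentum in the original coordinates satisfies
\[
|\dot\omega|\leq Cr^{-1-\mu}(1+|\omega|)+Cr^{-2}|\omega|^2,\qquad|\omega|=O(r^{1-\mu'})
\]
along the normal geodesics. So it is bounded, and $\dot r=1+O(r^{-1-\mu'})$. As in Step 3, $\varrho-r$ converges in $C^\infty(Y)$ to a function $\phi_0$. By the eigenfunction asymptotics in \cite{IN1}, Section 4, the scattering matrix of \cite{IN1,IN2} is then $\Theta_*e^{i\phi_0}S(\lambda)e^{i\phi_0}\Theta^*$.
\end{rem}

\section{Proof of Theorem \ref{thm:sharp}}

We denote the angular variable of $P$ by $x$. Let $v$ be odd, $2\pi$-periodic and positive on $(0,\pi)$, with $|v'|\leq1$, $v(x)=x$ for $|x|\leq1$, and $v(x)=\pi-x$ near $\pi$. After rescaling $r$, the metric is
\[
g=dr^2+(r\,dx-\e v(x)\,dr)^2 .
\]
It is homogeneous under dilations of $r$, and $|dr|=1$. The gradient lines of $r$ solve $r\,dx/dr=\e v(x)$. If they are labeled by $\theta$, then $g=dr^2+f^2d\theta^2$ with $r\pa_r\log f=1+\e v'(x)$. This gives Assumption A with $a=1-\e$, and the growth bounds.

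By homogeneity, it suffices to find a smooth family of geodesics in $(0,\infty)\times S^1$ whose incoming limits depend smoothly on the parameter, while their outgoing limits do not.

Let $\Xi:\R\to(-\pi,\pi)$ solve $u\Xi'(u)=v(\Xi(u))$, with $\Xi(u)=u$ for $|u|\leq1$. Away from $x=\pi$, we can choose the label so that $x=\Xi(r^\e\theta)$. Then
\[
f=r^\beta\,\Xi'(r^\e\theta),\qquad\beta=1+\e .
\]
Since $u\Xi''/\Xi'=v'(\Xi)-1\in[-2,0]$, we have $c\jap u^{-2}\leq\Xi'\leq1$ and $|\pa_\theta\log f|\leq2/|\theta|$. Outgoing geodesics satisfy
\[
\frac{d\theta}{dr}=\frac{\omega}{f^2\sqrt{1-e}},\qquad\frac{d\log|\omega|}{dr}=\pa_\theta\log f\cdot\frac{d\theta}{dr},\qquad e=\frac{\omega^2}{f^2}.
\]
For $\alpha$ near $0$, consider the geodesic given near a fixed large radius by
\begin{equation}\label{eq:family}
\omega=1,\qquad\theta(r)=\alpha-\int_r^\infty s^{-2\beta}(1-s^{-2\beta})^{-1/2}ds .
\end{equation}
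This formula remains valid as long as $r^\e|\theta|\leq1$.

As $\e\to0$, the geodesic with $\alpha=0$ converges locally to a Euclidean line which comes from $x=\pi$. By \eqref{eq:angle}, the variation of the label beyond a large radius is uniformly small. So for small $\e$, its incoming limit lies over a gradient line which tends to $x=\pi$. Near that line, for large $r$, the metric is $dr^2+r^{2-2\e}d\tilde\theta^2$ with a smooth label $\tilde\theta$. Hence the incoming limit depends smoothly on $\alpha$.

Now let $\alpha\downarrow0$, and put $R=(2\alpha)^{-1/\e}$ and $\delta=R^{-\beta}$. Formula \eqref{eq:family} holds up to $r=R$, where $\theta=\alpha(1+O(\delta))$. For $r\geq R$, and as long as $|\theta|\leq2\alpha$,
\[
\sqrt e\leq\delta(R/r)^{1-\e},\qquad f\geq R^\beta(r/R)^{1-\e}.
\]
The remaining variation of $\theta$ is thus $O(\delta R^{1-\beta})=O(\delta\alpha)$. It follows that $\omega=1+O(\delta)$ and $f(r,\theta(r))=f(r,\alpha)(1+O(\delta))$ for all $r\geq R$. The outgoing limit therefore satisfies
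\[
\theta_+-\alpha=\int_R^\infty r^{-2\beta}\bigl(\Xi'(r^\e\alpha)^{-2}-1\bigr)dr+O(\delta R^{1-2\beta})=(C+o(1))\,\alpha^{2+1/\e}.
\]
Here $0<C<\infty$, by the bounds on $\Xi'$ and since $\Xi'\not\equiv1$. The exponent is not an integer, so $\theta_+$ is not smooth at $\alpha=0$. \qed

\begin{rem}\label{rem:border}
Three other borderline cases are simpler.

(a) On $Y=S^1$, let $a_1=1$, $a_2=V=0$ and $a_3=e^{2\sin\log r}$. Then Assumption C holds with $c=0$. There are closed geodesics at arbitrarily large radii, and incoming geodesics which spiral towards them. So $\kappa$ is not defined on any neighborhood of infinity.

(b) For $g_r=r\,d\theta^2$, Assumption A holds, and \eqref{eq:growth} holds with $\nu=0$. The $k$-th Fourier mode sees the Coulomb potential $k^2/r$. Its logarithmic phase rules out the asymptotics of Theorem~\ref{thm:FIO}(i). The failure of such asymptotics at this borderline is also discussed in \cite{IS2}.

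(c) Let $g_r=r^{2\beta}\hat g$, with $\hat g$ hyperbolic and $1/2<\beta<1$. Then \eqref{eq:growth} and Assumption A hold, except that $|\nabla^k\Rm|$ is only $O(r^{-2\beta-k})$. The map $\kappa$ is the geodesic flow of $\hat g$ for the time $c_\beta|\omega|^{1/\beta-1}$. Its differential grows faster than every power of $|\omega|$, whereas under Assumptions A and B it is polynomially bounded, by Section 2.
\end{rem}

\appendix
\section{Derivative estimates on the end}

We say that a tensor $Z$ on the end has \emph{order} $m$ if $|\nabla^kZ|\leq C_kr^{m-k}$ for all $k$.

\begin{lem}\label{lem:growth}
Assumption A and \eqref{eq:growth} imply Assumption B.
\end{lem}

\begin{proof}
We work in a chart, with the metric $R^{-2}g$ and the radial variable $t\geq1$. Let $e_0=\pa_t,e_1,\dots,e_d$ be an orthonormal frame which is bounded in $C^\infty$ at $t=1$ and parallel in $t$. Write $\pa_{y_k}=\sum_iJ_{ik}e_i$. Let $\Omega_k$ be the connection matrix of $\nabla_{\pa_{y_k}}$, and let $\mathsf A$ be the matrix of the shape operator. For the components of a tensor $Z$ in this frame, we have
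\begin{gather*}
\pa_tJ=\mathsf AJ,\qquad\pa_t({}^tJ^{-1})=-\mathsf A\,{}^tJ^{-1},\qquad\pa_t\Omega_k=\sum_iJ_{ik}\Rm(e_0,e_i),\\
\pa_tZ=\nabla_{e_0}Z,\qquad\pa_{y_k}Z=\sum_iJ_{ik}\nabla_{e_i}Z+\Omega_k*Z .
\end{gather*}
By \eqref{eq:growth}, the propagators of the first two equations, from $s$ to $t\geq s$, are $O((t/s)^{1+\e})$ and $O((s/t)^{1/2+\nu})$. We claim that for all $\alpha$, all $\e>0$ and all $Z$ of order $m$,
\begin{equation}\label{eq:tensor}
\begin{gathered}
\pa_y^\alpha Z=O(t^{m+\e}),\qquad\pa_y^\alpha\Omega_k=O(t^\e),\\
\pa_y^\alpha J=O(t^{1+\e}),\qquad\pa_y^\alpha J^{-1}=O(t^{-1/2-\nu+\e}).
\end{gathered}
\end{equation}
This is clear for $\alpha=0$. Suppose it holds for $|\alpha|<N$, and let $|\alpha|=N$. The formula for $\pa_{y_k}Z$ gives the bound on $\pa_y^\alpha Z$. In particular it holds for $\mathsf A$ and $\Rm$, which have orders $-1$ and $-2$. Duhamel's formula then gives the bounds on $J^{\pm1}$, and integration in $t$ gives the bound on $\Omega_k$. This proves the claim. By the equations, each $t$-derivative gains a factor $t^{-1}$.

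Finally, $(\gamma^{jk})=J^{-1}\,{}^tJ^{-1}$. With $\varpi=|\det J|^{1/2}$ we have
\[
\widetilde W=R^2W+\varpi^{-1}\pa_t^2\varpi+\varpi^{-1}\sum\pa_{y_j}(\gamma^{jk}\pa_{y_k}\varpi),\qquad\pa_t\log\varpi=\tfrac12\operatorname{tr}\mathsf A .
\]
Hence all derivatives of $\gamma^{jk}$ and $\widetilde W$ are $O(t^{-1-2\nu+\e}+t^{-2+\e})$. Since \eqref{eq:growth} forces $\nu\leq1/2$, this is $O(t^{-1-\nu})$.
\end{proof}

\begin{lem}\label{lem:symbol}
Suppose the end is almost conic, $\Rm$ has order $-2$, and $|\nabla^2r|\leq C/r$. Then $|\nabla^kr|\leq C_kr^{1-k}$ for all $k$.
\end{lem}

\begin{proof}
Put $Z_k=\nabla^kr$, and suppose the bound is known for orders less than $k$, where $k\geq3$. We differentiate $|\nabla r|^2=1$ exactly $k-1$ times and commute covariant derivatives. This expresses every component of $Z_k$ with a radial entry through products $Z_p*Z_q$, where $p+q=k+1$ and $p,q<k$, and through curvature terms containing only lower derivatives of $r$. All these terms are $O(r^{1-k})$.

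Differentiating $k$ times instead, we find that the terms containing $Z_k$ or $Z_{k+1}$ form a Lie derivative:
\[
\mathcal L_{\pa_r}Z_k=\sum_{\substack{p+q=k+2\\3\leq p,q<k}}Z_p*Z_q+\sum_{\substack{j+p+q=k\\p,q\geq1}}\nabla^j\Rm*Z_p*Z_q=O(r^{-k}).
\]
On the tangential components, $\mathcal L_{\pa_r}$ is differentiation in $r$. By the lower bound in \eqref{eq:growth}, their norm at radius $s$ is at most
\[
Cs^{-k+1/2}+C\int_{r_0}^s(r/s)^{k-1/2}r^{-k}dr\leq Cs^{1-k}.\qedhere
\]
\end{proof}

\end{document}
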